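\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\IB}{{\mathbb B}}
\newcommand{\IC}{{\mathbb C}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\IR}{{\mathbb R}}
\newcommand{\IT}{{\mathbb T}}
\newcommand{\IZ}{{\mathbb Z}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\acts}{\curvearrowright}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title[Short proofs of fullness]{Short proofs of Ozawa's fullness theorems for group measure space factors}
\author{Claude}
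\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
N.~Ozawa proved two theorems on fullness of the von Neumann algebra
$\Gamma\ltimes L^\infty(X)$ of a non-singular action. One treats all strongly
ergodic essentially free actions of groups such as $\mathrm{SL}(3,{\mathbb Z})$.
The other treats the action of a lattice in a simple Lie group $G$ on $G/H$,
where $H$ is closed and non-amenable. We give shorter proofs of both, in their
original generality. For the first, a convolution of means replaces the subfactor
theory. For the second, strong ergodicity, factoriality, and fullness all come
from the spectral gap of one induced representation, whatever the rank of $G$.
\end{abstract}
\maketitle

\section{Introduction}
A von Neumann factor $N$ with separable predual is \emph{full} when
$N'\cap N^\omega=\IC1$, where $N^\omega$ is the Ocneanu ultrapower along a
non-principal ultrafilter (\cite{connes}, \cite[Theorem 5.2]{ah}).
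Let $N=\Ga\ltimes L^\infty(X)$ come from a non-singular action of a countable
group on a standard probability space $(X,\mu)$. A necessary condition for
fullness is \emph{strong ergodicity}: if $\mu(E_n\bigtriangleup sE_n)\to0$ for all
$s\in\Ga$, then $\mu(E_n)(1-\mu(E_n))\to0$.
For essentially free actions, this condition was shown to be sufficient by
M.~Choda (\cite{choda}) when $\mu$ is invariant and $\Ga$ is not inner amenable,
and by C.~Houdayer and Y.~Isono (\cite{hi}) when $\Ga$ is biexact.
N.~Ozawa (\cite{ozawa}) found that central sequences in $N$ force amenability of
the action relative to centralizer subgroups. He deduced that strong ergodicity
is sufficient for a class of groups containing $\SL(3,\IZ)$, and that lattices in
simple Lie groups acting on $G/H$ give full factors. In this note we reprove these
results (Theorem 3, Corollary 4, and Theorem 11 in the arXiv version of
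\cite{ozawa}) as Theorem~\ref{thm}, Corollary~\ref{cor}, and Theorem~\ref{thm2}.

In Section~\ref{sec:free} we keep Ozawa's idea of making a mean out of the Fourier
coefficients of a central sequence. The saving lies in the passage to a finite index
subgroup. In \cite{ozawa} this step uses the Pimsner--Popa inequality, structure
results on central sequence algebras, and a study of strong ergodicity of the
restricted action. We simply convolve the mean with itself. This device goes back to
T.~Giordano and P.~de la Harpe (\cite{gh}); Y.~Kida and R.~Tucker-Drob
(\cite[Section 4]{ktd}) put it in terms of convolution and extended it to
probability measure preserving groupoids.

In Section~\ref{sec:lattice} we dispense with relative amenability.
The proof in \cite{ozawa} carries a non-normal conditional expectation
from $G/H$ over to $G$, treats strong ergodicity, factoriality, and fullness by three
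separate arguments, and distinguishes rank one from property (T).
We regard the Fourier coefficients themselves as a vector in the representation
of $G$ induced from the conjugation representation of $\Ga$.
These vectors are almost $H$-invariant, hence almost constant, and all three
conclusions follow.

The substantial results that we quote are ones on which the original proofs also
rest: the Connes--Feldman--Weiss theorem in Section~\ref{sec:free}, and the
Cowling--Moore theorem and the spectral gap of $L^2(\Ga\backslash G)$ in
Section~\ref{sec:lattice}. No result of \cite{ozawa} is used.

\section{Groups with few non-amenable centralizers}\label{sec:free}
We begin with notation for the whole paper. Let $\Ga\acts(X,\mu)$ be a non-singular
action of a countable group on a standard measure space. Only the measure class
matters, so we take $\mu(X)=1$. For $f\in L^\infty(X)$ write
$s\cdot f=\lambda(s)f\lambda(s)^*=f(s^{-1}\,\cdot\,)$.
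To $w=\sum_t\lambda(t)w^t$ in $N=\Ga\ltimes L^\infty(X)$ we attach the function
\[
\hat w\colon X\to\ell_2(\Ga),\qquad \hat w(x)=(w^t(x))_{t\in\Ga}.
\]
Since $\sum_t|w^t|^2$ is the image of $w^*w$ under the canonical faithful normal
conditional expectation, one has $\|\hat w(x)\|\le\|w\|$ a.e., and a bounded
sequence $(w_n)_n$ tends to $0$ ultrastrongly if and only if $\hat w_n\to0$ in measure.

Call a bounded sequence $(w_n)_n$ \emph{almost invariant} if
$\lambda(s)w_n\lambda(s)^*-w_n\to0$ ultrastrongly for every $s\in\Ga$.
The $t$-th coefficient of $\lambda(s)w\lambda(s)^*$ is $s\cdot w^{s^{-1}ts}$. So, with
$\rho(s)\delta_t=\delta_{sts^{-1}}$, almost invariance means that
\begin{equation}\label{eq:inv}
\hat w_n(sx)-\rho(s)\hat w_n(x)\to0\quad\mbox{in measure, for every }s\in\Ga.
\end{equation}
Fix an injective Borel function $b\colon X\to[0,1]$. We call an almost invariant
sequence \emph{central} if also $w_nb-bw_n\to0$ ultrastrongly.
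Since $(wb-bw)^t(x)=(b(x)-b(tx))w^t(x)$, a central sequence satisfies
\begin{equation}\label{eq:free}
w_n^t\to0\quad\mbox{in measure on }\{x\in X: tx\neq x\},\mbox{ for every }t\in\Ga.
\end{equation}
A sequence is \emph{trivial} if $w_n-c_n1\to0$ ultrastrongly for some scalars $c_n$.
Centrality consists of countably many conditions. Hence a sequence representing a
non-scalar element of $N'\cap N^\omega$ has a non-trivial central subsequence.
Therefore, \emph{if every central sequence is trivial, then $N$ is a full factor.}

\begin{defn}
Let $K$ be a countable $\Ga$-set. We view $L^\infty(K\times X)$ as the space of bounded
maps $f\colon K\to L^\infty(X)$, with $(s\cdot f)(p)=s\cdot f(s^{-1}p)$.
A \emph{charge} on $K$ is a positive, $L^\infty(X)$-linear, $\Ga$-equivariant map
$\Phi\colon L^\infty(K\times X)\to L^\infty(X)$. For $A\subset K$ we write $\Phi(A)$ for
$\Phi(1_{A\times X})$. Unital charges are the same as equivariant conditional
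expectations. The action is \emph{amenable} (\cite[Proposition 4.1]{zimmer})
if $\Ga$, with the left translation action, carries a unital charge.
Following \cite{ozawa}, it is \emph{amenable relative to} a countable family $\cC$ of
subgroups if $\bigsqcup_{\La\in\cC}\Ga/\La$ carries a unital charge.
\end{defn}

\begin{rem}\label{rem}
We shall need four standard facts.

(a) Let $\Phi$ be a charge on $K$ and $\Omega\subset K$ an invariant subset with
$h:=\Phi(\Omega)\neq0$. Then $h$ is invariant, and $f\mapsto\Phi(f)/h$ is a unital
charge on $\Omega$ for the action on $X_0=\{h>0\}$.

(b) If $K$ has amenable stabilizers and carries a unital charge $\Phi$, then the action
is amenable. Indeed, pick a point $p$ in each orbit and a left invariant mean $m_p$ on its
stabilizer $\Ga_p$. The ultraweak integrals $(Pf)(gp)=\int_{\Ga_p}f(gc)\,dm_p(c)$
define a unital, positive, $L^\infty(X)$-linear, equivariant map
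$P\colon L^\infty(\Ga\times X)\to L^\infty(K\times X)$. Now take $\Phi\circ P$.

(c) An amenable essentially free action on a non-atomic space is not strongly ergodic.
This is a consequence of the Connes--Feldman--Weiss theorem (\cite{cfw}; see
\cite[Theorem 2.4]{schmidt}).

(d) If the action is strongly ergodic, then every almost invariant sequence $(f_n)_n$ in
$L^\infty(X)$ is trivial. To see this, take $f_n$ real and put $E_n^r=\{f_n>r\}$. Then
$\int\mu(E_n^r\bigtriangleup sE_n^r)\,dr=\|f_n-s\cdot f_n\|_1\to0$.
So every subsequence has a further subsequence along which
$\mu(E_n^r\bigtriangleup sE_n^r)\to0$ for all $s$ and a.e.\ $r$. Along the latter,
$\|f_n-\int f_n\,d\mu\|_1\le2\int\mu(E_n^r)(1-\mu(E_n^r))\,dr\to0$.
\end{rem}

From now on $\Ga$ acts on itself by conjugation, so that the stabilizer of $t$ is its
centralizer $C_\Ga(t)$.

\begin{lem}\label{lem:charge}
If $(w_n)_n$ is almost invariant and not ultrastrongly null, then there is a charge $\Phi$ on
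$\Ga$ such that $\Phi(\Ga)\neq0$ and, for some non-principal ultrafilter $\omega$,
\[
\Phi(f)=\lim_{n\to\omega}\sum_{t\in\Ga}|w_n^t|^2f(t)\quad\mbox{ultraweakly.}
\]
\end{lem}
\begin{proof}
Choose $\omega$ with $\lim_\omega\int\|\hat w_n\|^2\,d\mu>0$ and define $\Phi$ by the formula.
Only equivariance needs proof. The maps $\Phi_w(f)=\sum_t|w^t|^2f(t)$ satisfy
\begin{gather*}
s\cdot\Phi_w(f)=\Phi_{\lambda(s)w\lambda(s)^*}(s\cdot f),\\
|\Phi_v(f)-\Phi_w(f)|(x)\le\|f\|\,(\|v\|+\|w\|)\,\|\hat v(x)-\hat w(x)\|,
\end{gather*}
the latter by the Cauchy--Schwarz inequality. Hence
$s\cdot\Phi_{w_n}(f)-\Phi_{w_n}(s\cdot f)$ is bounded and tends to $0$ in measure.
\end{proof}

\begin{thm}[Ozawa]\label{thm}
Let $\Omega\subset\Ga$ be invariant under conjugation. Suppose that there is no non-null
invariant subset of $X$ on which the action is amenable relative to
$\cC_\Omega=\{C_\Ga(t):t\in\Omega\}$. Then $\sum_{t\in\Omega}|w_n^t|^2\to0$ ultrastrongly
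for every almost invariant sequence $(w_n)_n$ in $\Ga\ltimes L^\infty(X)$.
\end{thm}
\begin{proof}
Otherwise we may choose $\omega$ in the proof of Lemma~\ref{lem:charge} so that
$\Phi(\Omega)\neq0$. Remark~\ref{rem}(a) gives a unital charge on $\Omega$ over a
non-null invariant subset $X_0$. Each conjugacy class in $\Omega$ is isomorphic to some
$\Ga/C_\Ga(t)$, so there is an equivariant map
$\Omega\to\bigsqcup_{\La\in\cC_\Omega}\Ga/\La$. Pushing the charge forward shows that
$\Ga\acts X_0$ is amenable relative to $\cC_\Omega$.
\end{proof}

The next statement is a corollary of Theorem~\ref{thm} in \cite{ozawa}. We draw it
directly from Lemma~\ref{lem:charge}, without restricting the action to a subgroup.

\begin{cor}[Ozawa]\label{cor}
Let $\Ga$ be a countable group with a finite index subgroup $\La$ such that
$C_\La(t)$ is amenable for all but finitely many $t\in\La$.
Then $\Ga\ltimes L^\infty(X)$ is a full factor whenever $\Ga\acts(X,\mu)$ is a
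non-singular, essentially free, strongly ergodic action on a standard measure space.
\end{cor}
\begin{proof}
If $\mu$ has an atom, then the crossed product is $\IB(\ell_2(\Ga))$, which is full.
So assume that $\mu$ is non-atomic, and let $(w_n)_n$ be a central sequence.
By \eqref{eq:inv}, both $(w_n^e)_n$ and $v_n:=w_n-w_n^e$ are almost invariant.
The former is trivial by Remark~\ref{rem}(d), so it remains to show $v_n\to0$.

Suppose not, and let $\Phi$ be the charge given by Lemma~\ref{lem:charge} for $(v_n)_n$.
By \eqref{eq:free} and essential freeness, $\Phi$ vanishes on finite sets. Put
\[
\Psi(f)=\Phi\Bigl(t\mapsto\Phi\bigl(u\mapsto f(t^{-1}u)\bigr)\Bigr).
\]
This is again a charge on $\Ga$, because $(t,u)\mapsto t^{-1}u$ is equivariant
for conjugation. For $A\subset\Ga$ one has $\Psi(A)=\Phi(t\mapsto\Phi(tA))$.
Thus $\Psi$ also vanishes on finite sets, and by $L^\infty(X)$-linearity
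\[
\Psi(\La)=\sum_{c\in\Ga/\La}\Phi(c)^2\geq\frac{\Phi(\Ga)^2}{[\Ga:\La]}\neq0 .
\]
The invariant set $\Omega=\{t\in\Ga:C_\Ga(t)\mbox{ is amenable}\}$ contains all but
finitely many elements of $\La$, since $C_\La(t)$ has finite index in $C_\Ga(t)$.
Hence $\Psi(\Omega)\geq\Psi(\La)\neq0$. By ergodicity and Remark~\ref{rem}(a) and (b),
the action is amenable. This contradicts Remark~\ref{rem}(c).
\end{proof}

\begin{exa}
As observed in \cite{ozawa}, the corollary applies to $\SL(3,\IZ)$.
A look at the Jordan forms shows that an element $g$ with non-solvable centralizer is
diagonalizable and has a multiple eigenvalue. A multiple root of a rational cubic is
rational, so this eigenvalue is $\pm1$ and $g^2=I$. Any torsion-free subgroup of finite
index therefore serves as $\La$.
\end{exa}

\begin{rem}
The case of $\Ga=\SL(n,\IZ)$ with $n\geq4$ was left open in \cite{ozawa}. There the conclusion
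fails, because $\Ga$ has a subgroup $\La\cong F_2\times\IZ$. Let $F_2$ act on
$Y=\IT^{F_2}$ by the Bernoulli shift, and let a generator $a$ of $\IZ$ rotate all
coordinates by the same irrational angle $\theta\in\IR/\IZ$. This action of $\La$ is
essentially free and strongly ergodic. If $k_j\to\infty$ and $k_j\theta\to0$, then the
trace zero unitaries $\lambda(a^{k_j})$ show that the $\mathrm{II}_1$ factor
$M=\La\ltimes L^\infty(Y)$ is not full. The induced action of $\Ga$ on
$\bigsqcup_{g\La\in\Ga/\La}gY$ is essentially free. It is strongly ergodic, since an
asymptotically invariant sequence of sets is asymptotically determined by its trace on $Y$.
Its crossed product is $M\mathbin{\bar\otimes}\IB(\ell_2(\Ga/\La))$, which is not full.
\end{rem}

\section{Lattices acting on homogeneous spaces}\label{sec:lattice}
Let $G$ be a connected non-compact simple Lie group with finite center $\cZ(G)$,
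let $\Ga\le G$ be a lattice, and let $H\le G$ be a closed subgroup. Put $Z=\Ga\cap\cZ(G)$.
We say that a unitary representation has a \emph{gap} if it has no almost invariant
vectors. Two known results will be used.
\begin{itemize}
\item[(I)] The representation of $G$ on $L^2_0(\Ga\backslash G)=L^2(\Ga\backslash G)\ominus\IC1$
has a gap (\cite[Lemma 3]{bekka98}, \cite[Theorem 1]{bc}).
\item[(II)] If a representation $\pi$ of $G$ has a gap, then for some $p<\infty$ the matrix
coefficients of a dense subspace of vectors lie in $L^p(G)$
(\cite{cowling,moore}; see \cite[Theorem 6.2]{bekka16} for this formulation, in all ranks).
Hence $\pi^{\otimes k}$ is contained in a multiple of the regular representation
$\lambda_G$ as soon as $2k\geq p$.
\end{itemize}
We use (II) through the following well-known consequence (cf.\ \cite[Proposition 4.1]{bv}).
\begin{itemize}
\item[(III)] If $\pi$ has a gap and $H$ is non-amenable, then a bounded sequence of vectors
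with $\|\pi(h)\eta_n-\eta_n\|\to0$ for every $h\in H$ tends to $0$.
\end{itemize}
Indeed, by non-amenability there is an absolutely continuous probability measure $\kappa$
on $H$ with $\|\lambda_H(\kappa)\|<1$. As $\lambda_G|_H$ is a multiple of $\lambda_H$, one
has $\|\pi^{\otimes k}(\kappa)\|<1$. On the other hand,
$\pi^{\otimes k}(\kappa)\eta_n^{\otimes k}-\eta_n^{\otimes k}\to0$ by dominated
convergence. So $\eta_n\to0$.

Fix a Borel set $Y\subset G$ with $G=\bigsqcup_{s\in\Ga}sY$, and give it Haar measure $1$.
For a unitary representation $\sigma$ of $\Ga$ on a separable Hilbert space $\cK$, we realize
$\Ind\sigma$ by right translation on the space of measurable $\xi\colon G\to\cK$ such that
\[
\xi(sg)=\sigma(s)\xi(g)\quad(s\in\Ga),\qquad\|\xi\|^2=\int_Y\|\xi(g)\|^2\,dg<\infty.
\]
Convergence in measure on $G$ refers to a probability measure equivalent to the Haar
measure. Its image on $G/H$ is our quasi-invariant measure $\mu$, and we regard functions
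on $G/H$ as right $H$-invariant functions on $G$.

The first lemma is a vector-valued form of the argument which transfers almost invariant
sets from $G/H$ to $\Ga\backslash G$ (cf.\ \cite[Proposition G]{ioana} and \cite[Lemma 10]{ozawa}).

\begin{lem}\label{lem:transfer}
Let $F_n\colon G/H\to\cK$ be uniformly bounded measurable functions such that
$F_n(sx)-\sigma(s)F_n(x)\to0$ in measure for every $s\in\Ga$.
Let $\xi_n$ be the vector of $\pi=\Ind\sigma$ that agrees with $F_n$ on $Y$.
Then $\xi_n-F_n\to0$ in measure on $G$, and $\|\pi(h)\xi_n-\xi_n\|\to0$ for every $h\in H$.
\end{lem}
\begin{proof}
For $y\in Y$ one has $\xi_n(sy)-F_n(sy)=\sigma(s)F_n(y)-F_n(sy)$.
So $\xi_n-F_n\to0$ in measure on each of the countably many sets $sY$, hence on $G$.
Right translation by $h$ preserves convergence in measure and fixes $F_n$. Therefore
$\xi_n(\,\cdot\,h)-\xi_n\to0$ in measure, and bounded convergence on $Y$ finishes the proof.
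\end{proof}

The second lemma is an induced form of the fact, due to de la Harpe and Skandalis
(\cite{hs}), that lattices are not inner amenable modulo the center. We prove it by the
projective space argument familiar from the proofs of the Borel density theorem by
H.~Furstenberg and S.~G.~Dani (\cite{furstenberg,dani}).

\begin{lem}\label{lem:gap}
Let $\rho_0$ be the conjugation representation of $\Ga$ on $\ell_2(\Ga\setminus Z)$.
Then $\pi=\Ind\rho_0$ has a gap.
\end{lem}
\begin{proof}
Let $\fg$ be the Lie algebra of $G$. The group $G$ acts on $\End(\fg)$ by conjugation
through $\Ad$, and $V=\End(\fg)/\End(\fg)^G$ has no non-zero invariant vectors, by complete
reducibility. Let $v(t)$ be the image of $\Ad(t)$ in $V$. Then $v(gtg^{-1})=gv(t)$, and
$v(t)\neq0$ for $t\in\Ga\setminus Z$ because $\Ad(G)\cong G/\cZ(G)$ has trivial center.
So a unit vector $\xi$ of $\pi$ defines a probability measure $\nu_\xi$ on the projective
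space $\IP(V)$ by
\[
\int f\,d\nu_\xi=\int_{\Ga\backslash G}\ \sum_{t\in\Ga\setminus Z}|\xi(g)(t)|^2\,f([g^{-1}v(t)])\,dg;
\]
the integrand is indeed left $\Ga$-invariant. One has $\nu_{\pi(g)\xi}=g_*\nu_\xi$ and
$\|\nu_\xi-\nu_\eta\|\le2\|\xi-\eta\|$. Hence almost invariant vectors would yield, in the
weak$^*$ limit, a $G$-invariant probability measure $\nu$ on $\IP(V)$.

If $A\in\fg$ is ad-nilpotent, then it acts nilpotently on $V$, so the forward
$\exp(A)$-orbit of any point of $\IP(V)$ converges to a point of $\IP(\ker A)$.
By Poincar\'e recurrence, $\nu(\IP(\ker A))=1$. The ad-nilpotent elements span an ideal, which is
non-zero since $G$ is non-compact. Thus $\fg$ has a basis of such elements, and $\nu$ is
concentrated on $\IP(V^G)=\emptyset$, a contradiction.
\end{proof}

\begin{thm}[Ozawa]\label{thm2}
Let $\Ga$ be a lattice in a connected simple Lie group $G$ with finite center, and let
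$H\le G$ be closed and non-amenable. Then $\Ga\acts G/H$ is strongly ergodic.
If moreover $\Ga\cap\cZ(G)\cap H=\{e\}$, then $\Ga\ltimes L^\infty(G/H)$ is a full factor.
\end{thm}
\begin{proof}
Note that $G$ is non-compact, since it contains $H$. The conjugation representation
$\rho$ of $\Ga$ on $\ell_2(\Ga)$ is trivial on the finite-dimensional subspace $\ell_2(Z)$. So
\[
\Ind\rho=\ell_2(Z)\oplus\pi_0,\qquad
\pi_0=\bigl(L^2_0(\Ga\backslash G)\otimes\ell_2(Z)\bigr)\oplus\Ind\rho_0,
\]
where the first summand $\ell_2(Z)$ consists of constant functions.
By (I) and Lemma~\ref{lem:gap}, $\pi_0$ has a gap.

Let $(w_n)_n$ be an almost invariant sequence in $\Ga\ltimes L^\infty(G/H)$.
By \eqref{eq:inv}, Lemma~\ref{lem:transfer} applies to $F_n=\hat w_n$. Decompose the
resulting vectors as $\xi_n=c_n+\eta_n$, with $c_n\in\ell_2(Z)$ and $\eta_n$ in $\pi_0$.
Then $\|\pi_0(h)\eta_n-\eta_n\|\to0$ for every $h\in H$, and (III) gives $\|\eta_n\|\to0$.
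As $g\mapsto\|\eta_n(g)\|$ is left $\Ga$-invariant, $\eta_n\to0$ in measure on $G$. Consequently
\begin{equation}\label{eq:const}
\hat w_n-c_n\to0\quad\mbox{in measure on }G/H.
\end{equation}

If $\mu(E_n\bigtriangleup sE_n)\to0$ for all $s\in\Ga$, then \eqref{eq:const} for
$w_n=1_{E_n}$ shows that $1_{E_n}-c_n(e)\to0$ in measure. This is strong ergodicity.

Finally, let $Z\cap H=\{e\}$ and let $(w_n)_n$ be central. An element
$z\in Z\setminus\{e\}$ has no fixed point in $G/H$, because $zgH=gzH\neq gH$.
So $c_n(z)\to0$ by \eqref{eq:free} and \eqref{eq:const}. As $Z$ is finite,
\eqref{eq:const} now says that $w_n-c_n(e)1\to0$ ultrastrongly. Thus every central
sequence is trivial, and the crossed product is a full factor.
\end{proof}

\begin{exa}
For $n\geq3$, the stabilizer in $\SL(n,\IR)$ of a non-zero vector of $\IR^n$ is
non-amenable and meets the center trivially. We recover the motivating example of
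\cite{ozawa}: the factor $\SL(n,\IZ)\ltimes L^\infty(\IR^n)$ is full.
\end{exa}

\end{document}
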